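\documentclass[a4paper,11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\rr}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}
\title{THE INDEX ONE PROBLEM IN THE HEISENBERG SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the closed constant mean curvature surfaces of Morse index one in the Heisenberg space $\nil$: they are the rotational spheres. The surfaces are only assumed to be immersed, and there is no restriction on the genus or on the mean curvature. More precisely, on every closed constant mean curvature surface of positive genus we exhibit a plane of functions on which the second variation is negative definite. This strengthens the recent classification of weakly stable surfaces by Espinar and Mira.
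\end{abstract}

\section{Introduction}

Barbosa and do Carmo \cite{BC} showed in 1984 that a closed constant mean curvature surface in $\rr^3$ is a round sphere if it is weakly stable, that is, if the second variation of area is nonnegative for volume preserving deformations. Their theorem has since been studied in many other ambient spaces.

For example, Barbosa, do Carmo and Eschenburg \cite{BCE} extended it to $\mathbb S^3$ and $\mathbb H^3$, and Souam \cite{So} considered the products $\mathbb S^2\times\rr$ and $\mathbb H^2\times\rr$. In $\nil$, Torralbo and Urbano \cite{TU} proved that the rotational spheres are weakly stable, and that a closed weakly stable surface with large mean curvature is a sphere or a torus.

The Jacobi operator of a weakly stable surface has at most one negative eigenvalue. The converse is false: in $\mathbb S^2\times\rr$ the spheres of small positive mean curvature have Morse index one but are not weakly stable (see \cite{So,MMPR}). Index one is the condition one expects of a mountain pass critical point of $\Area-2H\Vol$, and it is the property shared by the spheres of positive constant mean curvature in all homogeneous three-manifolds \cite{DM,MMPR}. The \emph{index one problem} asks whether it characterizes the spheres among all closed immersed constant mean curvature surfaces. In $\rr^3$ it does, by a theorem of Harrell and Loss \cite{HL}.

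Very recently, Espinar and Mira \cite{EM} proved that every closed weakly stable constant mean curvature surface in $\nil$ is a rotational sphere, and so solved the isoperimetric problem in this space. They apply the stability inequality to two functions of mean zero. The first one shows that the square of the angle function has average less than $1/2$, and the second one gives a contradiction from this bound. Both steps use the volume constraint.

In this paper we solve the index one problem in $\nil$ (see Theorem \ref{main}). We work with two functions that already appear in \cite{EM}: the normal component $\phi$ of the dilation field, and a function $f$ of the angle, which Torralbo and Urbano used on the rotational spheres. We first compute the Jacobi operator of $f$ pointwise on an arbitrary constant mean curvature surface, and find that it is a positive constant plus a square. We then deduce, without any stability hypothesis, that in positive genus the second variation $Q$ satisfies
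$$Q(\phi,\phi)<0,\qquad Q(f,f)<0,\qquad Q(\phi,f)^2\le \tfrac34\,Q(\phi,\phi)\,Q(f,f).$$
The classification in \cite{EM} is a consequence. We do not solve the Alexandrov problem in $\nil$, in which embeddedness replaces the hypothesis on the index.

Section \ref{prelim} fixes the notation and lists the results we quote. Section \ref{angle} contains the identities for functions of the angle, and Section \ref{dil} those for the dilations. In Section \ref{index} we prove the inequalities above (see Proposition \ref{gram}) and the classification.

\section{Preliminaries}
\label{prelim}

Up to homothety, $\nil$ is $\rr^3$ with the metric
$$dx^2+dy^2+(dz+y\,dx-x\,dy)^2.$$
The fields $E_1=\partial_x-y\partial_z$, $E_2=\partial_y+x\partial_z$ and $\xi=\partial_z$ form an orthonormal frame, which we declare positive. The field $\xi$ is Killing, and the volume form is $dx\,dy\,dz$.

By a closed $H$-surface we mean a compact connected oriented surface $\Sigma$ without boundary, immersed in $\nil$ with constant mean curvature $H$. We denote by $\gamma$ its genus, by $N$ its unit normal, by $S=-\overline\nabla N$ its shape operator (so that $\operatorname{tr}S=2H$), and by $K$ its Gauss curvature. We write $JY=N\times Y$ and
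$$\nu=\langle N,\xi\rangle,\qquad T=\xi-\nu N,\qquad q=|T|^2=1-\nu^2.$$
The function $\nu$ is the angle function. There are no closed minimal surfaces in $\nil$ (this also follows from \eqref{mink} below), so we choose $N$ with $H>0$.

The structure equations of $\Sigma$ give (see \cite{Da}, or \cite[Section 2]{EM})
\begin{equation}\label{structure}
\nabla\nu=-ST-JT,\qquad \dv T=2H\nu,\qquad \dv JT=2\nu,
\end{equation}
\begin{equation}\label{gauss}
K=\det S+1-4\nu^2,\qquad \operatorname{Ric}(N)=-2+4\nu^2.
\end{equation}

The Jacobi operator of $\Sigma$ is $L=\Delta+P$, where $P=|S|^2+\operatorname{Ric}(N)$. Since $\xi$ is Killing, $L\nu=0$. The second variation is the symmetric form
$$Q(u,v)=-\int_\Sigma u\,Lv,$$
and the (Morse) index of $\Sigma$ is the largest dimension of a subspace of $C^\infty(\Sigma)$ on which $Q$ is negative definite. The surface is weakly stable if $Q(u,u)\ge0$ whenever $\int_\Sigma u=0$. In that case its index is at most one.

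We will quote two results about spheres.

\begin{enumerate}
\item[(a)] (Abresch and Rosenberg \cite{AR}.) A closed $H$-surface of genus zero in $\nil$ is an embedded rotational sphere.
\item[(b)] (Torralbo and Urbano \cite{TU}.) The rotational $H$-spheres of $\nil$ are weakly stable.
\end{enumerate}

Finally, $|\Sigma|$ is the area of $\Sigma$, and $[u]=|\Sigma|^{-1}\int_\Sigma u$ is the average of a function $u$.

\section{Functions of the angle}
\label{angle}

Let $\Sigma$ be a closed $H$-surface. Set
$$m=H^2+1,\qquad D=H^2+\nu^2,\qquad V=HT+JT.$$
Then $D+q=m$, and
\begin{equation}\label{V}
\langle T,V\rangle=Hq,\qquad |V|^2=mq,\qquad \dv V=2m\nu .
\end{equation}
Consider the endomorphisms of the tangent bundle
$$MY=\langle T,Y\rangle V+\langle V,Y\rangle T-HqY,\qquad B=S-HI+\frac1m M.$$
Both are symmetric and traceless. (The tensor $B$ is a form of the Abresch--Rosenberg differential, but we will not need this.) We put
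$$b^2=\tfrac12|B|^2,\qquad \beta=\langle BT,V\rangle,\qquad w=\frac{m\,b^2}{D^2}\ge0 .$$

In dimension two, the square of a symmetric traceless endomorphism is a multiple of the identity. Hence $|BY|^2=b^2|Y|^2$ for every $Y$. Moreover $MT=qV$, which gives $\frac12|M|^2=mq^2$, and $\frac12\langle B,M\rangle=\beta$. Therefore
$$\tfrac12|S-HI|^2=b^2-\frac{2\beta}{m}+\frac{q^2}{m}.$$
As $P=|S-HI|^2+2(D-q)$ and $D-q+q^2/m=D^2/m$, we obtain
\begin{equation}\label{P}
P=2\Big(b^2+\frac{D^2}{m}\Big)-\frac{4\beta}{m}.
\end{equation}
On the other hand, \eqref{structure} and $MT=qV$ give $\nabla\nu=-BT-\frac Dm V$. Thus
\begin{equation}\label{grad}
|\nabla\nu|^2=q\Big(b^2+\frac{D^2}{m}\Big)+\frac{2D\beta}{m},\qquad \langle\nabla\nu,V\rangle=-\beta-Dq.
\end{equation}
In particular, for every smooth function $h$ on $[-1,1]$,
\begin{equation}\label{divh}
\dv\big(h(\nu)V\big)=-h'(\nu)(\beta+Dq)+2m\nu\,h(\nu).
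\end{equation}

Following \cite{TU,EM}, we consider the function
$$f=1+\frac{\nu}{H}\arctan\frac{\nu}{H}.$$
We regard it either as a function of $\nu\in[-1,1]$ or as a function on $\Sigma$. Since $t\arctan t\le t^2$, we have
\begin{equation}\label{fbound}
0\le H^2(f-1)\le\nu^2 .
\end{equation}

\begin{proposition}\label{pointwise}
At every point of $\Sigma$ we have $Lf=2H^2(1+w)$.
\end{proposition}

\begin{proof}
As a function of $\nu$, $f$ satisfies $f''=2H^2/D^2$ and $f-\nu f'=H^2/D$. Using $\Delta\nu=-P\nu$, we get
$$Lf=f''|\nabla\nu|^2+(f-\nu f')P=\frac{2H^2}{D^2}\Big(|\nabla\nu|^2+\frac{DP}{2}\Big).$$
By \eqref{P} and \eqref{grad}, the terms in $\beta$ cancel, and the last bracket equals
$$(q+D)\Big(b^2+\frac{D^2}{m}\Big)=mb^2+D^2=D^2(1+w).\qedhere$$
\end{proof}

The genus enters through the next formula. It is closely related to a divergence formula of Torralbo and Urbano \cite{TUg} and to its weighted version in \cite[Section 3]{EM}.

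\begin{proposition}\label{degree}
For every smooth function $r$ on $[-1,1]$,
$$\int_\Sigma r(\nu)\,(w-1)=2\pi m(\gamma-1)\int_{-1}^1\frac{r(t)}{(H^2+t^2)^2}\,dt .$$
In particular, the left hand side is nonnegative if $\gamma\ge1$ and $r\ge0$.
\end{proposition}

\begin{proof}
Put $\omega(t)=m\,r(t)/(H^2+t^2)^2$. We have to show that
\begin{equation}\label{omega}
\int_\Sigma\omega(\nu)\Big(b^2-\frac{D^2}{m}\Big)=2\pi(\gamma-1)\int_{-1}^1\omega .
\end{equation}
By linearity, it suffices to treat the cases $\int_{-1}^1\omega=0$ and $\omega\equiv1$.

Suppose first that $\int_{-1}^1\omega=0$. Then $g(t)=(1-t^2)^{-1}\int_{-1}^t\omega$ is smooth on $[-1,1]$, and on $\Sigma$ we have $\omega=qg'-2\nu g$. By \eqref{P} and \eqref{grad},
$$\dv(g\nabla\nu)=g'|\nabla\nu|^2-g\nu P=\omega\Big(b^2+\frac{D^2}{m}\Big)+\frac{2}{m}(Dg'+2\nu g)\,\beta .$$
Taking $h=2Dg/m$ in \eqref{divh} and using $m-q=D$, we also have
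$$\dv\Big(\frac{2Dg}{m}V\Big)=-\frac2m(Dg'+2\nu g)\,\beta-\frac{2D^2}{m}\,\omega .$$
Adding the two equations, we see that $\omega\,(b^2-D^2/m)$ is a divergence. This proves \eqref{omega} in the first case.

Now let $\omega\equiv1$. By \eqref{gauss}, $K=2H^2-2\nu^2-P/2$. Then \eqref{P}, and \eqref{divh} with $h(t)=t$, give
$$K+\frac2m\dv(\nu V)=2D-\frac{2Dq}{m}-b^2-\frac{D^2}{m}=\frac{D^2}{m}-b^2 .$$
In this case \eqref{omega} follows from the Gauss--Bonnet theorem.
\end{proof}

We also need an upper bound for the average of $f$. The vector field in the proof is the one used in \cite[Section 4]{EM}.

\begin{proposition}\label{mean}
We have $2m\,[f-1]\le[q]+\sqrt{[q]\,[qw]}$.
\end{proposition}

\begin{proof}
Take $h(t)=H^{-1}\arctan(t/H)$ in \eqref{divh}. Then $h'(\nu)=1/D$ and $\nu h(\nu)=f-1$, so integration gives
$$2m\,[f-1]=[q]+[\beta/D].$$
By \eqref{V}, $|\beta|\le|BT|\,|V|=qD\sqrt w$. The Cauchy--Schwarz inequality gives $[q\sqrt w]\le\sqrt{[q]\,[qw]}$, and the result follows.
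\end{proof}

\section{The dilation field}
\label{dil}

Consider the dilations $\delta_t(x,y,z)=(e^tx,e^ty,e^{2t}z)$, their generator $Z=x\partial_x+y\partial_y+2z\partial_z$, and the function
$$\phi=\langle Z,N\rangle$$
on $\Sigma$. The formulas in this section are due to Espinar and Mira \cite{EM}. We include their proofs to keep the argument self-contained.

\begin{proposition}\label{dilation}
On a closed $H$-surface,
$$Q(\phi,\phi)=-\int_\Sigma(3+\nu^4),\qquad Q(\phi,f)=2H\int_\Sigma\big(1+m(f-1)\big).$$
\end{proposition}

\begin{proof}
For a closed oriented immersed surface $\Sigma'$, let $\Vol(\Sigma')=-\frac14\int_{\Sigma'}\langle Z,N\rangle$. Since $\dv Z=4$, this is the algebraic volume bounded by $\Sigma'$. Under a normal variation of $\Sigma$ with velocity $uN$, the derivatives of the area element, the volume and the angle function are
\begin{equation}\label{first}
-2Hu\,dA,\qquad -\int_\Sigma u,\qquad -\langle\nabla u,T\rangle ,
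\end{equation}
respectively. The last formula uses that $\xi$ is Killing. Thus $\Sigma$ is a critical point of $\mathcal F=\Area-2H\Vol$. The Hessian of $\mathcal F$ at $\Sigma$ is $Q$, evaluated on the normal components of the variation fields \cite{BCE}.

The differential of $\delta_t$ multiplies $E_1,E_2$ by $e^t$ and $\xi$ by $e^{2t}$. So it multiplies the volume by $e^{4t}$, and the area element of any surface by
$$j(t)=e^{2t}\sqrt{\nu^2+e^{2t}(1-\nu^2)}.$$
We have $j'(0)=3-\nu^2$ and $j''(0)=9-4\nu^2-\nu^4$. Hence, for every $\Sigma'$,
\begin{equation}\label{G}
\frac{d}{dt}\Big|_{t=0}\mathcal F(\delta_t\Sigma')=\int_{\Sigma'}(3-\nu^2)-8H\Vol(\Sigma').
\end{equation}
As $\Sigma$ is critical, this gives
\begin{equation}\label{mink}
8H\Vol(\Sigma)=\int_\Sigma(3-\nu^2).
\end{equation}
Taking the second derivative of $\mathcal F(\delta_t\Sigma)$ and using \eqref{mink}, we get
$$Q(\phi,\phi)=\int_\Sigma(9-4\nu^2-\nu^4)-32H\Vol(\Sigma)=-\int_\Sigma(3+\nu^4).$$

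Next we differentiate \eqref{G} along a normal variation of $\Sigma$ with velocity $fN$. By \eqref{first},
$$Q(\phi,f)=2\int_\Sigma\big(\nu\langle\nabla f,T\rangle+H(1+\nu^2)f\big).$$
Let $F=\frac\nu2+\frac{D}{2H}\arctan\frac\nu H$, which is a primitive of $f$ with respect to $\nu$. Then $\nu\nabla f=\nabla(\nu f-F)$. Integrating by parts with $\dv T=2H\nu$, we obtain
$$Q(\phi,f)=2H\int_\Sigma(qf+2\nu F).$$
Finally, $2\nu F=\nu^2+D(f-1)$, so $qf+2\nu F=1+m(f-1)$.
\end{proof}

\section{The index one problem}
\label{index}

We can now compare the three numbers $Q(\phi,\phi)$, $Q(f,f)$ and $Q(\phi,f)$.

\begin{proposition}\label{gram}
Let $\Sigma$ be a closed $H$-surface of genus $\gamma\ge1$ in $\nil$. Then $Q(\phi,\phi)<0$, $Q(f,f)<0$ and
$$Q(\phi,f)^2\le\tfrac34\,Q(\phi,\phi)\,Q(f,f).$$
\end{proposition}

\begin{proof}
Write
$$\sigma=[q],\qquad a=[f-1],\qquad p=ma,\qquad \eta=[q(w-1)].$$
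We have $0\le\sigma\le1$ and $a\ge0$. Proposition \ref{degree} with $r=q$ gives $\eta\ge0$. Since $f\ge1\ge q$, we can also apply it with $r=f-q$, and we get $[f(w-1)]\ge\eta$. Hence, by Proposition \ref{pointwise},
\begin{equation}\label{Qff}
-\frac{Q(f,f)}{|\Sigma|}=2H^2\big(2[f]+[f(w-1)]\big)\ge4H^2\Big(1+a+\frac\eta2\Big).
\end{equation}
By Proposition \ref{dilation},
\begin{equation}\label{Qphi}
-\frac{Q(\phi,\phi)}{|\Sigma|}\ge3,\qquad \frac{Q(\phi,f)}{|\Sigma|}=2H(1+p).
\end{equation}
In view of \eqref{Qff} and \eqref{Qphi}, it is enough to prove that
\begin{equation}\label{claim}
(1+p)^2\le\frac94\Big(1+a+\frac\eta2\Big).
\end{equation}

We have two upper bounds for $p$. Averaging \eqref{fbound} gives $H^2a\le1-\sigma$, that is,
\begin{equation}\label{one}
p\le a+1-\sigma .
\end{equation}
Since $[qw]=\sigma+\eta$, Proposition \ref{mean} reads
\begin{equation}\label{two}
2p\le\sigma+\sqrt{\sigma(\sigma+\eta)} .
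\end{equation}

Suppose first that $p\le\sigma$. By \eqref{one}, $1+p\le(1+a)(2-\sigma)$. Therefore
$$(1+p)^2\le(1+a)(2-\sigma)(1+\sigma)\le\tfrac94(1+a),$$
and \eqref{claim} holds.

Now suppose that $p=\sigma+\varepsilon$ with $\varepsilon>0$. By \eqref{two}, $(\sigma+2\varepsilon)^2\le\sigma(\sigma+\eta)$. Thus $\sigma\eta\ge4\sigma\varepsilon+4\varepsilon^2$. This forces $\sigma>0$, and as $\sigma\le1$ we get
$$\eta\ge4\varepsilon+4\varepsilon^2 .$$
By \eqref{one}, $1+a\ge p+\sigma\ge2\sigma$, so $1+a\ge\max\{1,2\sigma\}$. Observe that
$$(1+\sigma)^2\le\tfrac94\max\{1,2\sigma\}.$$
This is clear for $\sigma\le\frac12$, and for $\frac12\le\sigma\le1$ it is the inequality $(\sigma-\frac12)(\sigma-2)\le0$. Consequently
$$(1+p)^2=(1+\sigma)^2+2(1+\sigma)\varepsilon+\varepsilon^2\le\tfrac94(1+a)+4\varepsilon+\varepsilon^2\le\tfrac94(1+a)+\eta,$$
and \eqref{claim} holds in this case too.
\end{proof}

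This gives the solution of the index one problem.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed surface immersed in $\nil$ with constant mean curvature. Then its Morse index is at least one. Moreover:
\begin{enumerate}
\item If $\Sigma$ has positive genus, then its index is at least two.
\item The index of $\Sigma$ is one if and only if $\Sigma$ is an embedded rotational sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{dilation}, $Q(\phi,\phi)<0$, so the index is at least one.

Assume that $\gamma\ge1$. By Proposition \ref{gram}, the matrix
$$\begin{pmatrix}Q(\phi,\phi)&Q(\phi,f)\\ Q(\phi,f)&Q(f,f)\end{pmatrix}$$
has negative diagonal entries and positive determinant, so it is negative definite. In particular $\phi$ and $f$ are linearly independent, and $Q$ is negative definite on the plane they span. This proves the first part.

If the index is one, then $\gamma=0$ by the first part, and $\Sigma$ is an embedded rotational sphere by (a). Conversely, a rotational sphere is weakly stable by (b). Its index is then at most one, and hence equal to one.
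\end{proof}

\begin{remark}
Weakly stable surfaces have index at most one. So Theorem \ref{main} contains the classification of closed weakly stable surfaces in \cite{EM}, from which the solution of the isoperimetric problem is deduced there.
\end{remark}

\begin{remark}
The isometries of $\nil$ that fix the origin are the maps $(x,y,z)\mapsto(A(x,y),(\det A)z)$ with $A\in O(2)$. They commute with the dilations and preserve $\nu^2$. If $\Sigma$ is invariant under a group $G$ of such isometries, then $\phi$ and $f$ are $G$-invariant. Hence the first part of Theorem \ref{main} remains true when the index is computed using only $G$-invariant functions.
\end{remark}

\end{document}
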